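# Nearly Optimal Dispersion on the Cube and the Torus

Claude

*Autonomous unpublished manuscript*

## Abstract

Given $n$ points in $[0,1]^d$, their *dispersion* is the volume of the largest axis-parallel box that contains none of them. Bukh and Chao showed that for large $n$ the least possible dispersion lies between $\Omega(d/n)$ and $O(d^2\log d/n)$, and suggested that its true order is $d\log d/n$. We prove the upper bound that they predicted: for every $n$ there are $n$ points of dispersion at most $(2+o(1))\,d\ln d/n$, where $o(1)$ depends only on $d$. We also obtain $O(d\log d/n)$ for periodic boxes on the torus, where the previous coefficient of $1/n$ was exponential in $d$. In both settings the coefficient is therefore $d^{1+o(1)}$. We reduce an $\epsilon$-net problem to a subproblem whose size does not depend on $\epsilon$, and, like Clarkson and Varadarajan, use random sampling with repair. Our reduction uses the units of a totally real number field.

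## 1 Introduction

Given a finite set $P\subset[0,1]^d$, the *dispersion* of $P$ is the supremum of the volumes of the open axis-parallel boxes in the cube that miss $P$. Thus $P$ has dispersion at most $\epsilon$ when it is an $\epsilon$-net for boxes with respect to volume. Let $m_d(n)$ be the infimum of the dispersions of $n$-point sets. On the torus $\mathbb T^d=(\mathbb R/\mathbb Z)^d$ one uses *periodic boxes*, which are products of open arcs, and obtains a quantity $m_d^{\mathbb T}(n)\ge m_d(n)$.

For fixed $d$, the order of $m_d(n)$ is $1/n$ [RT], and the limit $c_d:=\lim_n n\,m_d(n)$ exists by an inequality of Dumitrescu and Jiang (see [BC]). The problem is to find how $c_d$ grows with $d$. Aistleitner, Hinrichs and Rudolf [AHR] gave the bounds $\frac14\log_2 d\le c_d\le 2^{7d+1}$, the second due to Larcher. Bukh and Chao [BC] proved
$$c_d\ge \frac{2d}{e},\qquad\qquad m_d(n)\le \frac{8000\,d^2\ln d}{n}\quad(d\ge3),$$
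and suggested that $c_d$ has order $d\log d$. Theirs is the best earlier upper bound on $c_d$ that we know of. See [PD] for a recent account of the question.

On the torus the gap was much wider. Ullrich [U] proved $m_d^{\mathbb T}(n)\ge\min\{1,d/n\}$, while the upper bound in [BC] is $O((e/2)^d d^3\log d/n)$.

Random constructions behave well in $d$, but they need more than a constant times $1/\epsilon$ points. The $\epsilon$-net theorem [HW] gives $O((d/\epsilon)\log(d/\epsilon))$ points for the cube. After work of Litvak and Livshyts [LL], Arman and Litvak [AL] reduced this to $O((d/\epsilon)\log\log(1/\epsilon))$, with an additional $O(d\log d/\epsilon)$ on the torus. The factor $\log\log(1/\epsilon)$ is unbounded, so these results say nothing about $c_d$.

Clarkson and Varadarajan [CV], extending an approach from the theory of cuttings [CF], showed how such a factor can be removed for objects of small union complexity. A first sample divides the problem into subproblems in which the ranges still to be hit typically have constant relative size. The logarithm of the $\epsilon$-net theorem is then paid only when these subproblems are repaired, where it no longer depends on $\epsilon$.

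**Our Results.** We remove such a factor for boxes, and use a repair step as in [CV]. Theorems 3.1 and 3.2 show that, for all $n$,
$$m_d(n)\le(2+o(1))\frac{d\ln d}{n},\qquad\qquad m_d^{\mathbb T}(n)\le(6+o(1))\frac{d\ln d}{n},$$
where $o(1)\to0$ as $d\to\infty$, uniformly in $n$. This settles the exponent of growth: $c_d=d^{1+o(1)}$. It also determines the dispersion on the torus within a factor $O(\log d)$ for all $n$ and $d$. We do not prove a lower bound of order $d\log d$, so that half of Bukh and Chao's suggestion remains open.

We next require $k$ points in every box, a variant introduced in [HPUV]. Theorem 3.3 gives $O((k+d\log d)/\epsilon)$ points. This is optimal on the torus when $k\ge d\log d$, and the leading constant is optimal when $k/(d\log d)\to\infty$.

To reduce to a subproblem we use the lattice $\Lambda$ of integers of a totally real field. The subproblem lives on the finite ring $\Lambda/q\Lambda$. Multiplication by a unit preserves $\Lambda$, maps boxes to boxes of the same volume, and permutes the residues modulo $q$. As a result, boxes of all shapes and positions give rise to only $d^{O(d)}$ ranges that have to be hit.

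The closest earlier construction is that of Bukh and Chao [BC]. The idea of keeping random blocks of a structured set, and taking a union bound over $d^{O(d)}$ types of boxes, is theirs. They use the Halton–Hammersley set, and handle boxes that straddle its digit boundaries by superimposing $d+1$ shifted copies. A lattice has no such boundaries, and this is where we save a factor of $d$.

Several other ingredients are also borrowed. Algebraic lattices, and the Fourier estimate behind Lemma 2.2, go back to Frolov [F] (see also [Sk]). These lattices were known to have dispersion $O(1/n)$ for fixed $d$ [SS, T]. Random translates of a lattice, followed by a repair step, appear in Rogers's covering theorem [Ro]. Sampling with repair was applied to dispersion in [AL]. Class field towers, which we need only for the constants $2$ and $6$, were used to construct lattice packings in [LT].

## 2 General results

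### 2.1 Small nets from few ranges

We begin with the sampling and repair step. Elements of a multiset are counted with multiplicity.

**Lemma 2.1.** *Let $\mathcal T$ be a family of subsets of a finite set $G$, each of size at least $p|G|$, where $0<p\le1$. Suppose that $p|\mathcal T|\le e^L$, with $L\ge0$. Then for each integer $k\ge1$ there is a multiset of at most*
$$\big(\sqrt k+\sqrt{L+1}\big)^2/p$$
*elements of $G$ that has at least $k$ elements in every member of $\mathcal T$.*

*Proof.* Put $\gamma:=\sqrt{(L+1)/k}$, and draw $r:=\lceil(1+\gamma)(k+L/\gamma)/p\rceil$ independent uniform elements of $G$. If $T\in\mathcal T$ receives $Z$ of them, repair it by adding $\max\{k-Z,0\}$ elements of $T$. We have $\max\{x,0\}\le e^{\gamma x}/\gamma$ and $1-e^{-\gamma}\ge\gamma/(1+\gamma)$. So the expected cost of repairing $T$ is at most
$$\frac{e^{\gamma k}}{\gamma}\,E\,e^{-\gamma Z}\le\frac1\gamma\exp\Big(\gamma k-\frac{rp\gamma}{1+\gamma}\Big)\le\frac{e^{-L}}{\gamma}.$$
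The expected total size is therefore at most
$$r+\frac1{\gamma p}\le\frac1p\Big(k+(L+1)+\gamma k+\frac{L+1}{\gamma}\Big)=\frac{(\sqrt k+\sqrt{L+1})^2}{p}.\qquad\blacksquare$$

### 2.2 Point counts from algebraic lattices

Let $F$ be a totally real number field of degree $D$ and discriminant $\Delta$. Its *root discriminant* is $\delta:=\Delta^{1/D}\ge1$. Identify $x\in F$ with the vector $(x_1,\dots,x_D)$ of its real embeddings, so that multiplication is coordinatewise. For $x\in\mathbb R^D$ write $N(x):=|x_1\cdots x_D|$. Let $\Lambda$ be the ring of integers of $F$. We use three standard facts [N].

1. $\Lambda$ is a lattice of covolume $\sqrt\Delta$. For nonzero $x\in\Lambda$, the number $N(x)$ is the norm of the ideal $x\Lambda$. So $N(x)\ge1$, with equality for units.
2. The dual lattice $\Lambda^*$ is the inverse different, a fractional ideal of norm $1/\Delta$. So $N(\xi)\ge1/\Delta$ for nonzero $\xi\in\Lambda^*$.
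3. The Euler product gives $\zeta_F(2)\le\zeta(2)^D<2^D$. So at most $2^DX^2$ nonzero ideals of $\Lambda$ have norm at most $X$.

Fix a precision $\eta=2^{-b}\le1/(8D)$, where $b$ is an integer. Note that $b\ge3$.

To treat the cube and the torus together, we allow sets slightly more general than boxes. A *product* is a nonempty set $A=A_1\times\dots\times A_D$ in which each $A_i$ is a union of at most two disjoint bounded open intervals. Write $|A_i|$ for the total length of $A_i$. For $j\in\{1,2\}$ and $\rho\ge1$, call $A$ a *$(j,\rho)$-product* if each $A_i$ consists of at most $j$ intervals and has diameter at most $\rho|A_i|$. Boxes are the $(1,1)$-products.

**Lemma 2.2.** *Every product $A$ satisfies*
$$\sqrt\Delta\cdot\#(A\cap\Lambda)\ \ge\ (1-2\eta)^D\operatorname{vol}(A)-(8b\delta)^D .$$

*Proof.* Let $a_i:=|A_i|$. Remove length $\eta a_i/2$ from each end of each interval of $A_i$, discarding any interval that is too short for this. Convolve the indicator of what remains with the uniform probability density on $[-\eta a_i/2,\eta a_i/2]$. The result is a continuous function $f_i$ with $0\le f_i\le 1_{A_i}$ and $\int f_i\ge(1-2\eta)a_i$.

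The Fourier transform of the indicator of an interval has modulus at most $1/(\pi|t|)$ at $t$. Hence
$$|\hat f_i(t)|\le a_i\,g(a_i|t|),\qquad g(s):=\min\Big\{1,\ \frac1s,\ \frac1{\eta s^2}\Big\}.$$
Put $f(x):=\prod_if_i(x_i)$.

For a vector $\kappa$ of $D$ nonnegative integers, with sum $|\kappa|$, let
$$Q_\kappa:=\{\xi:\ a_i|\xi_i|\le2^{\kappa_i}\text{ for all }i\}.$$
This box has volume $2^{D+|\kappa|}/\operatorname{vol}(A)$. Cut it into $\lfloor\Delta\operatorname{vol}(Q_\kappa)\rfloor+1$ congruent closed boxes. Each has volume less than $1/\Delta$, so by Fact 2 it contains at most one point of $\Lambda^*$. One of the points in $Q_\kappa$ is the origin. Therefore $Q_\kappa$ contains at most $\Delta\operatorname{vol}(Q_\kappa)$ nonzero points of $\Lambda^*$.

Assign each $\xi$ to the coordinatewise least $\kappa$ with $\xi\in Q_\kappa$. Then $g(a_i|\xi_i|)\le g(2^{\kappa_i-1})$ for all $i$, since $g$ is nonincreasing and $g(1/2)=1$. It follows that
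$$\sum_{\xi\in\Lambda^*\setminus\{0\}}|\hat f(\xi)|\le 2^D\Delta\Big(\sum_{l\ge0}2^lg(2^{l-1})\Big)^D .$$
The $l$-th term of the inner sum is at most $\min\{2,\,2^{b+2-l}\}$. That sum is thus at most $2b+6\le4b$, and the right side is at most $(8b\delta)^D$.

Since $f$ is continuous and compactly supported, and the dual series converges absolutely, Poisson summation applies:
$$\sqrt\Delta\cdot\#(A\cap\Lambda)\ge\sqrt\Delta\sum_{x\in\Lambda}f(x)=\sum_{\xi\in\Lambda^*}\hat f(\xi)\ge\hat f(0)-(8b\delta)^D.$$
Finally, $\hat f(0)\ge(1-2\eta)^D\operatorname{vol}(A)$. $\blacksquare$

### 2.3 Few ranges from units

We now define the subproblem. Fix $j$ and $\rho$, and put
$$v:=\frac{(8b\delta)^D}{\eta},\qquad q:=\lfloor\rho v^{1/D}\rfloor+1,\qquad G:=\Lambda/q\Lambda .$$
Then $G$ is a ring with $q^D$ elements, and
$$\rho^Dv<q^D\le(2\rho)^Dv. \tag{1}$$
The *trace* of a set $A$ is the image of $A\cap\Lambda$ in $G$.

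**Lemma 2.3.** *There is a family $\mathcal T$ of subsets of $G$ with the following properties.*

*(a) The trace of every $(j,\rho)$-product of volume $v$ contains a member of $\mathcal T$.*

*(b) Every member of $\mathcal T$ has at least $(1-7D\eta)\,v/\sqrt\Delta$ elements.*

*(c) $|\mathcal T|\le 4^D\Delta^{3/2}\,q^{2D}\,(10/\eta^2)^{jD}\rho^{(j-1)D}$.*

*Proof.* Let $A$ be a $(j,\rho)$-product of volume $v$. We construct a subset $T_A$ of its trace, and let $\mathcal T$ be the family of all the sets $T_A$.

*Normalizing the shape.* Put $w:=(v/\sqrt\Delta)^{1/D}$. The closed box $\prod_i[-|A_i|/w,\ |A_i|/w]$ has volume $2^D\sqrt\Delta$. By Minkowski's theorem it contains a nonzero $\alpha\in\Lambda$. All coordinates of $\alpha$ are nonzero, so we can write
$$|A_i|=w\,t_i\,|\alpha_i|,\qquad\text{where}\quad t_i\ge1\quad\text{and}\quad N(\alpha)\prod_it_i=\sqrt\Delta .$$
In particular, both $N(\alpha)$ and $\prod_it_i$ are at most $\sqrt\Delta$.

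Fix in advance one generator for each nonzero principal ideal of norm at most $\sqrt\Delta$. By Fact 3, this list has at most $2^D\Delta$ entries. We have $\alpha=u\beta$, where $\beta$ is on the list and $u$ is a unit.

Let $\kappa_i:=\lfloor\log_2t_i\rfloor$. Then $2^{|\kappa|}\le\sqrt\Delta$. The sum of $2^{-|\kappa|}$ over all nonnegative integer vectors is $2^D$, so there are at most $2^D\sqrt\Delta$ possibilities for $\kappa$. The pair $(\beta,\kappa)$ determines the step sizes
$$h_i:=\eta\,w\,2^{\kappa_i}|\beta_i| .$$

By Lemma 2.2 and the choice of $v$, there is a point $z\in A\cap\Lambda$. The set $A':=u^{-1}(A-z)$ is a $(j,\rho)$-product of volume $v$ that contains the origin. Since $|A_i'|=w\,t_i|\beta_i|$, we have
$$h_i/\eta\le|A_i'|<2h_i/\eta. \tag{2}$$

*Rounding.* Replace each interval of $A'_i$ by its largest open subinterval with endpoints in $h_i\mathbb Z$, discarding the interval if there is none. Call the result $C_i$. Each interval loses length at most $2h_i$, so $|C_i|\ge(1-4\eta)|A_i'|$ by (2). Put $C:=\prod_iC_i$, and let $T_A$ be the image in $G$ of
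$$z+u\,(C\cap\Lambda).$$
This set lies in $A\cap\Lambda$, which proves (a).

*The size of $T_A$.* If $x,y$ are distinct points of $A\cap\Lambda$, then $N(x-y)\le\rho^Dv<q^D$ by (1). Every nonzero element of $q\Lambda$ has $N\ge q^D$, so $x$ and $y$ have different residues. Thus $|T_A|=\#(C\cap\Lambda)$, and Lemma 2.2 gives
$$\sqrt\Delta\,|T_A|\ge(1-2\eta)^D(1-4\eta)^Dv-\eta v\ge(1-7D\eta)\,v .$$
This proves (b).

*The number of sets.* Fix $\beta$ and $\kappa$, and measure coordinate $i$ in steps of $h_i$. By (2), each interval of $C_i$ is fewer than $2/\eta$ steps long.

One interval of $A_i'$ contains $0$. If it survives the rounding, its left endpoint is fewer than $2/\eta$ steps from $0$. This leaves at most $8/\eta^2$ possibilities for it, including that it is discarded. If $j=2$, the left endpoint of the other interval is within $2\rho/\eta$ steps of $0$. This leaves at most $10\rho/\eta^2$ possibilities for that interval, including that it is absent. So there are at most $(10/\eta^2)^{jD}\rho^{(j-1)D}$ choices of $C$.

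Because $q\Lambda$ is an ideal, $T_A$ is determined by $C$ and the residues of $u$ and $z$ in $G$. There are at most $q^{2D}$ pairs of residues. Multiplying by the numbers of choices of $\beta$ and $\kappa$ gives (c). $\blacksquare$

Solving this one subproblem gives a net for every $\epsilon$.

**Theorem 2.4.** *Let $F$, $\eta$, $j$ and $\rho$ be as above, let $k\ge1$ be an integer, and put*
$$L:=jD\ln\frac{10\rho}{\eta^2}+D\ln(512\,b^2\delta^3)+2\ln\frac1\eta,\qquad\lambda:=\frac{(\sqrt k+\sqrt{L+1})^2}{1-7D\eta}.$$
*For every $\epsilon>0$ and every closed box $W\subset\mathbb R^D$, there is a multiset of at most $\lambda\operatorname{vol}(W)/\epsilon$ points of $W$ that has at least $k$ points in every $(j,\rho)$-product $A\subset W$ of volume $\epsilon$.*

*Proof.* Take $\mathcal T$ from Lemma 2.3, and let $p:=(1-7D\eta)\,v/(q^D\sqrt\Delta)$. Each member of $\mathcal T$ has at least $p|G|$ elements. By (c) and (1),
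$$p|\mathcal T|\le4^D\Delta\,v\,q^D\,(10/\eta^2)^{jD}\rho^{(j-1)D}\le(8\delta)^Dv^2\,(10\rho/\eta^2)^{jD}=e^L .$$
Apply Lemma 2.1. Let $S\subset\mathbb R^D$ be the union, with multiplicities, of the chosen cosets of $q\Lambda$. By (a), $S$ has at least $k$ points in every $(j,\rho)$-product of volume $v$. Each coset has density $1/(q^D\sqrt\Delta)$, so $S$ has density at most $\lambda/v$.

Scale $S$ by $(\epsilon/v)^{1/D}$. The result is periodic and has density at most $\lambda/\epsilon$. Each of its translates has at least $k$ points in every $(j,\rho)$-product of volume $\epsilon$. A translate chosen uniformly modulo the periods has at most $\lambda\operatorname{vol}(W)/\epsilon$ points in $W$ in expectation. Choose one with no more than this many, and keep its points in $W$. $\blacksquare$

### 2.4 Fields of small discriminant

It remains to choose $F$. The first part of the next lemma is enough for all our bounds, apart from their leading constants.

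**Lemma 2.5.** *(i) For every $d\ge2$ there is a totally real field with $d<D\le2d$ and $\delta<2D$.*

*(ii) For every $\gamma>0$ there is a constant $\delta_\gamma$ such that, for all large $d$, some totally real field has $d\le D\le(1+\gamma)d$ and $\delta\le\delta_\gamma$.*

*Proof.* For (i), let $D$ be the least power of two exceeding $d$. The real cyclotomic field $\mathbb Q(\cos(\pi/(2D)))$ has degree $D$ and discriminant $2^{D-1}D^D$.

For (ii) we use the theorem of Golod and Shafarevich that some real quadratic field $F_0$ has an infinite $2$-class field tower [GS, Rq]. Thus $F_0$ has Galois extensions of arbitrarily large $2$-power degree that are unramified at all finite and infinite places. A finite $2$-group has subgroups of every possible order, and an unramified extension has the same root discriminant as its base. So for each $a\ge0$ there is a totally real field of degree $2^a$ whose root discriminant is at most that of $F_0$.

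Let $E_c:=\mathbb Q(\cos(2\pi/3^{c+1}))$, which is totally real of degree $3^c$. Its compositum with the field just found is totally real, and has degree $2^a3^c$ because the two degrees are coprime. The products of the elements of two integral bases span a full sublattice of the integers of the compositum. Hence its root discriminant is at most the product of the two root discriminants.

Since $\log_23$ is irrational, there is a $c_0$ such that the numbers $c\log_23$, for $0\le c\le c_0$, meet every arc of length $\log_2(1+\gamma)$ modulo $1$. For $d\ge3^{c_0}$ we can therefore find $c\le c_0$ and $a\ge0$ with $d\le2^a3^c\le(1+\gamma)d$. Only finitely many fields $E_c$ occur, so the root discriminant is bounded in terms of $\gamma$. $\blacksquare$

## 3 Applications

### 3.1 Boxes in the Cube

**Theorem 3.1.** *As $d\to\infty$,*
$$\sup_{n\ge1}\ n\,m_d(n)\le(2+o(1))\,d\ln d .$$

*Proof.* Fix $\gamma>0$, let $d$ be large, and take the field of Lemma 2.5(ii). Let $\eta$ be the largest power of $1/2$ not exceeding $1/(8D\ln D)$. Then $\ln(1/\eta)=\ln D+O(\ln\ln D)$ and $b=O(\ln D)$. With $j=\rho=k=1$, the parameters of Theorem 2.4 satisfy
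$$L=2D\ln D+O_\gamma(D\ln\ln D),\qquad\lambda=(2+o(1))\,D\ln D .$$

Given $n$, put $\epsilon:=\lambda/n$. We claim that $m_d(n)\le\epsilon$, and may assume $\epsilon<1$. Apply Theorem 2.4 with $W=[0,1]^D$, and project the resulting points to the first $d$ coordinates. There are at most $n$ of them.

If $B\subset[0,1]^d$ is a box of volume $\epsilon$, then $B\times(0,1)^{D-d}$ is a box of volume $\epsilon$ in $W$. So $B$ contains a projected point. Every larger box contains a box of volume $\epsilon$, and adding points does not increase the dispersion. This proves the claim.

Thus $n\,m_d(n)\le(2+o(1))(1+\gamma)\,d\ln d$ for all $n$, and $\gamma$ was arbitrary. $\blacksquare$

With the lower bound of [BC], we have $2d/e\le c_d\le(2+o(1))\,d\ln d$.

### 3.2 Periodic Boxes

When the circle is cut open, an arc may fall into two pieces. If the arc is short, the pieces are far apart compared with their length, and no useful value of $\rho$ applies. We avoid this by wrapping a slightly longer interval around the circle, so that short arcs lift in one piece.

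**Theorem 3.2.** *There is an absolute constant $C$ such that $m_d^{\mathbb T}(n)\le C\,d\ln d/n$ for all $d\ge2$ and $n\ge1$. Moreover, as $d\to\infty$,*
$$\sup_{n\ge1}\ n\,m^{\mathbb T}_d(n)\le(6+o(1))\,d\ln d .$$

*Proof.* Take a field of degree $D\ge d$, and apply Theorem 2.4 with
$$j=2,\qquad\rho=1/\eta,\qquad W=[0,1+\eta]^d\times[0,1]^{D-d}.$$
Project the points to the first $d$ coordinates and reduce them modulo $1$. This gives a multiset $P$ in $\mathbb T^d$ with
$$|P|\le e^{D\eta}\lambda/\epsilon. \tag{3}$$

We claim that $P$ has at least $k$ points in every periodic box of volume $\epsilon$. Each arc of the box is the image of an interval $(x,x+\ell)$ with $0\le x<1$ and $0<\ell\le1$. Lift it as follows.

- If $x+\ell\le1+\eta$, use the interval $(x,x+\ell)$.
- Otherwise $\ell>\eta$. Use $(0,x+\ell-1)\cup(x,1)$, which has length $\ell$ and diameter $1<\ell/\eta$.

The product of these lifts with $(0,1)^{D-d}$ is a $(2,1/\eta)$-product of volume $\epsilon$ in $W$. It maps into the periodic box, and the claim follows.

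Taking $k=1$ and $\epsilon=e^{D\eta}\lambda/n$, we get $m_d^{\mathbb T}(n)\le e^{D\eta}\lambda/n$. Choose $\eta$ as in Theorem 3.1. With the field of Lemma 2.5(i) we have $L=O(d\ln d)$, which gives the first statement. With the field of Lemma 2.5(ii) we have
$$L=2D\ln(10/\eta^3)+O_\gamma(D\ln\ln D)=(6+o(1))\,D\ln D$$
and $D\eta\to0$, which gives the second. $\blacksquare$

### 3.3 Many Points in Every Box

**Theorem 3.3.** *There is an absolute constant $C$ with the following property. For all $d\ge2$, $k\ge1$, $0<\epsilon<1$ and $0<\gamma\le1$, some set of at most*
$$\frac{(1+\gamma)k+C\gamma^{-1}d\ln(d/\gamma)}{\epsilon}$$
*points of $\mathbb T^d$ has at least $k$ points in every periodic box of volume at least $\epsilon$. Every such set has at least $k/\epsilon$ points.*

*Proof.* The lower bound follows by averaging over the translates of one box of volume $\epsilon$.

For the upper bound, put $\tau:=\gamma/7$ and $\epsilon':=\epsilon/(1+\tau)$. Take the field of Lemma 2.5(i), and let $\eta$ be the largest power of $1/2$ not exceeding $\tau/(16D)$. Construct $P$ as in Theorem 3.2, for the given $k$ and with $\epsilon'$ in place of $\epsilon$. Then $L=O(d\ln(d/\gamma))$, and
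$$\frac{e^{D\eta}}{1-7D\eta}\le\frac1{1-8D\eta}\le1+\tau,\qquad\big(\sqrt k+\sqrt{L+1}\big)^2\le(1+\tau)\Big(k+\frac{L+1}\tau\Big).$$
By (3), $|P|\le(1+\tau)^3\big(k+(L+1)/\tau\big)/\epsilon$. Since $(1+\tau)^3\le1+\gamma$, this is the stated size.

It remains to separate repeated points. A periodic box of volume at least $\epsilon$ has all sides at least $\epsilon$. Shrink all its arcs about their midpoints by a common factor until the volume is $\epsilon'$. Each endpoint moves by at least
$$\tfrac12\,\epsilon\,\big(1-(1+\tau)^{-1/d}\big)>0,$$
and the smaller box contains $k$ points of $P$. Moving each point of $P$ by less than this distance therefore leaves $k$ points in the original box. Such a perturbation can make all the points distinct. $\blacksquare$

## 4 Conclusion

For the cube, the constant $2$ reflects the cost of locating each of the $2d$ faces of a box to relative precision about $1/d$. Everything else in the count, including the unbounded range of aspect ratios, contributes only lower-order terms. A bound of $o(d\log d)$ would thus seem to need a method other than sampling against rounded boxes.

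The remaining question is whether $c_d=\Omega(d\log d)$. By Theorems 3.1 and 3.2, a positive answer would determine the minimal dispersion within a constant factor for large $n$, on both the cube and the torus.
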